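\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\eswap}{\epsilon_{\mathrm{swap}}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title{A Short Proof of Prior-Free Policy Regret Bounds\\ for No-Regret Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
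\maketitle

\begin{abstract}
Collina, Roth and Shao proved that a Principal who feeds unbiased forecasts to a
``stable policy oracle'' has low policy regret against a no-regret Agent, on every
sequence of states. We give a short proof of their theorem. The idea is to tilt the
Agent's utility $U$ by a small multiple of the Principal's utility $V$, and to compare
the Agent with a player who maximizes $U+\tau V$ under the forecast. Up to small errors,
the Agent does at least as well as this player on $U$ and no better on $U+\tau V$.
Subtracting bounds the Principal's payoff from above when $\tau>0$ and from below when
$\tau<0$, and these are the two halves of the theorem. The proof covers the original
mechanism under the original assumptions, and removes one term from the bound. We also
analyze an elementary forecaster, which gives a version of the theorem that rests on no
outside result and whose bound is independent of the number of states.
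\end{abstract}

\section{Introduction}

In a \emph{Principal/Agent problem} one party sets the rules, another acts under them,
and both payoffs depend on a state of nature that neither sees in advance. An investor
writing a fee schedule for a manager is in this position \citep{carroll}, as is a firm
designing the trial on which a regulator will rely \citep{kg}. The textbook solution is
backward induction under a shared prior. \citet{chj} showed how to do without the prior
when the interaction repeats: the Principal uses calibrated forecasts in its place, and
the Agent is only assumed to satisfy certain regret conditions.

\citet{crs} made this approach efficient. Their main theorem (Theorem~2 of their paper)
says that forecasts need only be unbiased on polynomially many events. It also says that
no alignment between the two parties' interests has to be assumed, provided that the
Principal can compute near-optimal \emph{stable} policies. Their proof (Appendix~B of
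their paper) is the only one we know of. It has three moving parts.
\begin{enumerate}
\item \textbf{An Optimistic Comparator}: The regret is split into three terms, by way of
the policy and action that an optimistic Principal would pick in each round. The
forecasts must be unbiased on an extra family of events that tracks this sequence.
\item \textbf{Two Counting Arguments}: For the deployed mechanism, and again for each
benchmark, actions are classified as good or bad under the current forecast. A
Markov-type inequality limits the weight that the Agent's empirical play puts on bad
actions, and a further chain of estimates converts this into a bound on the Principal's
payoff.
\item \textbf{An Imported Forecaster}: The forecasts come from the algorithm of
\citet{nrrx}, used as a black box.
\end{enumerate}

\subsection{Our Results}

We prove the theorem without the first two parts, and show that the third can be
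replaced by a half-page argument.

\paragraph{One Inequality---Tilting the Agent's Utility:} Write $U$ for the Agent's
utility and $V$ for the Principal's. Our proof rests on the identity
\[
\tau V=(U+\tau V)-U .
\]
Imagine a player who trusts the forecast and maximizes $U+\tau V$. He is slightly
altruistic if $\tau>0$ and slightly spiteful if $\tau<0$. The real Agent has no secret
information, so he cannot beat this player on $U+\tau V$. He has no regret, so he cannot
fall behind this player on $U$. By subtraction, the Principal earns from the real Agent
at most what she would earn from the altruist, and at least what she would earn from the
spiteful player (Lemma~\ref{lem:tilt}). Both imagined players approximately best respond
in \emph{every} round, so the oracle's guarantees apply to them directly. We never have
to ask how often the real Agent plays badly. The resulting bound
(Theorem~\ref{thm:main}) is that of \citet{crs} with one term deleted.

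\paragraph{Forecasts from Scratch---Removing the Black Box:} The original statement names
the algorithm of \citet{nrrx}, so to cover that exact mechanism we quote the algorithm's
bias guarantee. We also give a complete analysis of a simple polynomial-time forecaster,
assembled from known ideas. With it the whole proof is elementary, and the number of
states disappears from the regret bound.

\paragraph{Guide to the Paper} Sections~\ref{sec:model} and~\ref{sec:behavior} recall the
model and the assumptions. Section~\ref{sec:stable} states and proves the theorem, and
Section~\ref{sec:forecasts} supplies the forecasts. Section~\ref{sec:linear}, which the
main proof does not use, shows that Lemma~\ref{lem:tilt} also handles linear contracts in
a few lines and at a better rate. We do not revisit the results of \citet{crs} on
persuasion, on games without an oracle, or on impossibility.

\subsection{Additional Related Work}

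The model, the assumptions, the notion of stability and the mechanism below all belong to
\citet{crs}, who build on \citet{chj}. The latter work with the best and worst payoff of
the Principal over the Agent's approximately optimal mixed responses. Up to scaling,
$U+\tau V$ is the Lagrangian of those two programs. \citet{lc}, extending \citet{dss},
reduce play against a learning Agent to a one-shot game with approximate best responses,
in a model that keeps the common prior.

Subtracting two optimality conditions is the classical revealed-preference step behind
envelope theorems \citep{ms}. In contract theory, handing the Agent a small share of the
Principal's payoff is a known way to make a contract robust \citep{carroll,drt,bcm}. In
Section~\ref{sec:stable} no share changes hands. The tilt appears only in the analysis,
so it can have either sign and needs no payments. Section~\ref{sec:linear} combines it
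with the contractual device.

Our forecaster is an instance of defensive forecasting \citep{vts}. It follows the same
template as the algorithm of \citet{nrrx}, which \citet{fp} state in general form: keep
weights on a family of tests, and in each round randomize the forecast so as to pass the
weighted test (see also \citealp{fh}). We use the product weights of \citet{cms} and the
gradient method of \citet{zink}. Testing a forecast only through the payoffs it predicts
is the idea of decision calibration \citep{zhao}. We claim no novelty for these
ingredients.

\section{Model}\label{sec:model}

There is a policy space $\cP$, a finite benchmark set $\cP_0\subseteq\cP$, a finite
action space $\cA$ and a finite state space $\cY$. The Agent (he) and the Principal (she)
have utilities $U,V:\cA\times\cP\times\cY\to[-1,1]$. We identify states with the vertices
of the simplex $\Delta(\cY)$, and extend $U$ and $V$ linearly to distributions over
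actions and over states. An action $a$ is an \emph{$\epsilon$-best response} to $(p,\pi)$
if $U(a,p,\pi)\ge\max_{a'}U(a',p,\pi)-\epsilon$. We write $a^*(p,\pi)$ for an exact best
response, with ties resolved in the Principal's favor.

A mechanism $\sigma$ consists of a randomized forecaster and a choice rule
$\psi:\Delta(\cY)\to\cP_\psi$, where $\cP_\psi\subseteq\cP$ is finite. Fix an arbitrary
state sequence $y_{1:T}$. Round $t$ proceeds as follows.
\begin{enumerate}
\item The forecaster, which sees past states but no actions, outputs
$\pi_t\in\Delta(\cY)$.
\item The Principal sends the \emph{message} $(p_t,r_t)$, made up of the policy
$p_t=\psi(\pi_t)$ and the recommendation $r_t=a^*(p_t,\pi_t)$.
\item The Agent's learning algorithm $\cL$ draws an action $a_t$, and then $y_t$ is
revealed.
\end{enumerate}
We call this the \emph{deployed run}. For each $p_0\in\cP_0$ there is also a
counterfactual \emph{benchmark run}. It has the same states and forecasts, but its
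messages are $(p_0,a^*(p_0,\pi_t))$, and $\cL$ answers them with actions $a_t^{p_0}$.

\begin{definition}[Principal's Regret]
For given forecasts, the policy regret is
\[
\PR(\psi,\pi_{1:T},\cL,y_{1:T})=\max_{p_0\in\cP_0}\ \E_{\cL}\left[\frac1T\sum_{t=1}^T
\big(V(a_t^{p_0},p_0,y_t)-V(a_t,p_t,y_t)\big)\right].
\]
Its expectation over the forecasts is denoted $\PR(\sigma,\cL,y_{1:T})$.
\end{definition}

When discussing a single run of either kind, we write $(p_t,r_t,a_t)$ for its messages
and actions. We write $K$ for its number of possible messages, so $K=|\cP_\psi||\cA|$ in
the deployed run and $K=|\cA|$ in a benchmark run. A \emph{cell} of a run is the set of
all rounds in which one particular message is sent, if that set is nonempty. The cells
are determined by $\pi_{1:T}$ and partition the rounds. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\sum_{\text{cells }I}\sqrt{|I|}\le\sqrt{KT}.
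\end{equation}

\section{Behavioral Assumptions}\label{sec:behavior}

We make the two assumptions of \citet{crs}. Both are required of the deployed run and of
every benchmark run, for each fixed sequence of forecasts. The first says that the Agent
could not have gained much by relabeling his actions within each cell.

\begin{assumption}[No Contextual Swap Regret]\label{asp:swap}
In every run,
\[
\E_\cL\left[\max_{h:\cP\times\cA\times\cA\to\cA}\frac1T\sum_{t=1}^T
\big(U(h(p_t,r_t,a_t),p_t,y_t)-U(a_t,p_t,y_t)\big)\right]\le\eswap .
\]
\end{assumption}

The second says that, within a cell, his actions are nearly uncorrelated with the states.

\begin{assumption}[No Secret Information]\label{asp:secret}
There is a constant $C$ such that the following holds in every run. If $I$ is a cell with
policy $p$, and $\widehat\mu_I$ is the empirical distribution of $(a_t)_{t\in I}$, then
for both $F\in\{U,V\}$,
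\[
\E_\cL\left|\sum_{t\in I}\big(F(a_t,p,y_t)-F(\widehat\mu_I,p,y_t)\big)\right|
\le C\sqrt{|I|}.
\]
\end{assumption}

\section{Games with Stable Policy Oracles}\label{sec:stable}

We need two definitions. The first measures how well the forecasts predict the payoff of
a fixed action over a cell.

\begin{definition}[Bias of Forecasts]\label{def:bias}
For a cell $I$ with policy $p$, let
\[
\err(I)=\max_{a\in\cA,\ F\in\{U,V\}}
\left|\sum_{t\in I}\big(F(a,p,y_t)-F(a,p,\pi_t)\big)\right|.
\]
The \emph{bias} of $\pi_{1:T}$ is the least $B$ such that
$\sum_{\text{cells }I}\err(I)\le B\sqrt{KT}$ in every run.
\end{definition}

The second is the oracle of \citet{crs}. Under its policy no approximate best response
hurts the Principal much, and under a benchmark policy none does much better for her.

\begin{definition}[Optimal Stable Policy Oracle]\label{def:oracle}
Let $\beta,\epsilon>0$ and $c,\gamma\ge0$. A choice rule $\cO:\Delta(\cY)\to\cP_\cO$ is a
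$(c,\epsilon,\beta,\gamma)$-optimal stable policy oracle if the following hold for every
$\pi$, where $p=\cO(\pi)$ and $r=a^*(p,\pi)$.
\begin{itemize}
\item \emph{Stability:} if $U(a,p,\pi)>U(r,p,\pi)-\beta$, then
$V(a,p,\pi)\ge V(r,p,\pi)-\gamma$.
\item \emph{Optimality:} if $p_0\in\cP_0$ and $a$ is an $\epsilon$-best response to
$(p_0,\pi)$, then $V(a,p_0,\pi)\le V(r,p,\pi)+c$.
\end{itemize}
\end{definition}

The mechanism of \citet{crs} takes $\psi=\cO$ and runs the forecaster of \citet{nrrx} on
a family $\cE_1\cup\cE_2\cup\cE_3$ of \emph{events}, that is, maps
$\Delta(\cY)\to\{0,1\}$. The events in $\cE_1$ indicate which message the deployed run
sends, and those in $\cE_3$ do the same for each benchmark run. The $|\cP_0||\cA|$ events
in $\cE_2$ track the optimistic comparator. For us they are optional.

\begin{theorem}\label{thm:main}
Let the choice rule be a $(c,\epsilon,\beta,\gamma)$-optimal stable policy oracle $\cO$,
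and let $\cL$ satisfy Assumptions~\ref{asp:swap} and~\ref{asp:secret}. For all states
$y_{1:T}$ and all forecasts $\pi_{1:T}$ with bias $B$,
\begin{multline}\label{eq:explicit}
\PR(\cO,\pi_{1:T},\cL,y_{1:T})\le c+\gamma
+\Big(\frac3\beta+\frac2\epsilon\Big)\eswap\\
+(B+C)\left[\Big(1+\frac6\beta\Big)\sqrt{\frac{|\cP_\cO||\cA|}{T}}
+\Big(1+\frac4\epsilon\Big)\sqrt{\frac{|\cA|}{T}}\,\right].
\end{multline}
Consequently, for $\beta,\epsilon=O(1)$,
\begin{equation}\label{eq:rate}
\PR(\sigma,\cL,y_{1:T})\le c+\gamma+\widetilde O\left(
\frac{\eswap+D\sqrt{|\cP_\cO||\cA|/T}}{\beta}
+\frac{\eswap+D\sqrt{|\cA|/T}}{\epsilon}\right).
\end{equation}
Here $D=|\cY|$ for the forecaster of \citet{nrrx} run on any finite
$\cE\supseteq\cE_1\cup\cE_3$, and $D=1$ for Algorithm~\ref{alg:forecast}. The notation
$\widetilde O$ hides logarithms of $T$ and of the sizes of the finite sets involved.
\end{theorem}

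Taking $\cE=\cE_1\cup\cE_2\cup\cE_3$ gives Theorem~2 of \citet{crs}, whose bound has the
additional term $\widetilde O(\sqrt{|\cP_0||\cA|/T})$. Utilities never differ by more
than $2$, so $\beta,\epsilon=O(1)$ is the meaningful range. The original proof uses the
same convention when it absorbs terms into those divided by $\beta$ or $\epsilon$.
Inequality~\eqref{eq:explicit} holds without it.

The proof applies the following lemma twice, with opposite signs of $\tau$.

\begin{lemma}[Tilting]\label{lem:tilt}
Suppose Assumptions~\ref{asp:swap} and~\ref{asp:secret} hold, for any choice rule. Fix
forecasts with bias $B$, a run, and $\tau\in\mathbb R$. Let $W=U+\tau V$, and let $b_t$
be any action maximizing $W(\cdot,p_t,\pi_t)$. Then
\[
\tau\cdot\E_\cL\left[\frac1T\sum_{t=1}^T\big(V(a_t,p_t,y_t)-V(b_t,p_t,\pi_t)\big)\right]
\le\eswap+(2+|\tau|)(B+C)\sqrt{K/T}.
\]
\end{lemma}

\begin{proof}
Let $I$ be a cell with policy $p$. The mixture $\widehat\mu_I$ does no better on $I$ than
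the best fixed action. So Assumption~\ref{asp:secret}, followed by the definitions of
$\err(I)$ and $b_t$, gives
\begin{align*}
\E_\cL\sum_{t\in I}W(a_t,p,y_t)
&\le\max_{a\in\cA}\sum_{t\in I}W(a,p,y_t)+(1+|\tau|)\,C\sqrt{|I|}\\
&\le\sum_{t\in I}W(b_t,p,\pi_t)+(1+|\tau|)\big(C\sqrt{|I|}+\err(I)\big).
\end{align*}
Summing over the cells and using \eqref{eq:cs},
\begin{equation}\label{eq:W}
\E_\cL\sum_tW(a_t,p_t,y_t)\le\sum_tW(b_t,p_t,\pi_t)+(1+|\tau|)(B+C)\sqrt{KT}.
\end{equation}
Next use Assumption~\ref{asp:swap} with $h(p,r,a)=r$. Since $r_t$ is constant on each
cell and $U(r_t,p_t,\pi_t)\ge U(b_t,p_t,\pi_t)$, we get
\begin{equation}\label{eq:U}
\begin{aligned}
\E_\cL\sum_tU(a_t,p_t,y_t)&\ge\sum_tU(r_t,p_t,y_t)-T\eswap\\
&\ge\sum_tU(b_t,p_t,\pi_t)-T\eswap-B\sqrt{KT}.
\end{aligned}
\end{equation}
Subtract \eqref{eq:U} from \eqref{eq:W} and divide by $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
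Since $|V|\le1$, every maximizer of $U+\tau V$ is a $2|\tau|$-best response. Let
$(p_t,r_t)$ be the deployed messages, and put $v_t=V(r_t,p_t,\pi_t)$.

In the deployed run take $\tau=-\beta/3$. As $2|\tau|<\beta$, stability gives
$V(b_t,p_t,\pi_t)\ge v_t-\gamma$ for every $t$. Dividing Lemma~\ref{lem:tilt} by
$|\tau|$,
\[
\E_\cL\left[\frac1T\sum_t\big(v_t-V(a_t,p_t,y_t)\big)\right]
\le\gamma+\frac{3\eswap}{\beta}
+\Big(1+\frac6\beta\Big)(B+C)\sqrt{\frac{|\cP_\cO||\cA|}{T}}.
\]
In the benchmark run for $p_0$ take $\tau=\epsilon/2$. Optimality gives
$V(b_t,p_0,\pi_t)\le v_t+c$ for every $t$, so in the same way
\[
\E_\cL\left[\frac1T\sum_t\big(V(a^{p_0}_t,p_0,y_t)-v_t\big)\right]
\le c+\frac{2\eswap}{\epsilon}
+\Big(1+\frac4\epsilon\Big)(B+C)\sqrt{\frac{|\cA|}{T}}.
\]
Adding the two displays proves \eqref{eq:explicit}. Its expectation over the forecasts is
\eqref{eq:rate}, because $\E[B]=\widetilde O(D)$ by Lemma~\ref{lem:nrrx} or
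Lemma~\ref{lem:scratch}, according to the forecaster used.
\end{proof}

\begin{remark}
The proof uses less than it assumes. Assumption~\ref{asp:swap} is applied to a single
deviation, namely obeying the recommendation. Assumption~\ref{asp:secret} serves only to
show that the Agent does not beat the best fixed action in each cell, as measured by
$U+\tau V$. \citet[Section~7.2]{crs} show that this condition at $\tau=0$ cannot replace
Assumption~\ref{asp:secret}. By the proof above, it can once $\tau$ is moved to
$-\beta/3$ in the deployed run and to $\epsilon/2$ in the benchmark runs.
\end{remark}

\section{Constructing Unbiased Forecasts}\label{sec:forecasts}

It remains to bound $\E[B]$. This involves neither the Agent's play nor stability. The
two subsections are independent alternatives.

\subsection{The Original Forecaster}

Let $\E_t$ denote expectation over the draw of $\pi_t$, given everything that precedes
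that draw. We use the guarantee of \citet{nrrx} in the following form.

\begin{theorem}[{\citealp[Section~3]{nrrx}}]\label{thm:nrrx}
Let $\cE$ be a finite family of events and let $\ell=\ln(2|\cY||\cE|T)$. For any states,
with probability at least $1-1/T$, the unbiased prediction algorithm for $\cE$ satisfies,
for all $E\in\cE$,
\[
\Big\|\sum_t\E_t\big[E(\pi_t)(\pi_t-y_t)\big]\Big\|_\infty
=O\left(\ell+\sqrt{\ell\sum\nolimits_t\E_t[E(\pi_t)]}\right).
\]
\end{theorem}

\begin{lemma}\label{lem:nrrx}
If $\cE\supseteq\cE_1\cup\cE_3$, this algorithm has $\E[B]=\widetilde O(|\cY|)$.
\end{lemma}

The lemma follows by summing over cells and applying Azuma's inequality; see
Appendix~\ref{app:nrrx}. \citet{crs} quote the guarantee as a bound on the expected bias
of each event separately. We use the simultaneous form because policy regret has a
maximum over $\cP_0$ inside the expectation over forecasts. Bounding that maximum by a
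sum would lose a factor of order $|\cP_0|$.

\subsection{A Forecaster from Scratch}

Fix any choice rule $\psi$. We let a gambler bet on each error that we want to keep
small, and choose forecasts so that the gamblers' total wealth barely grows. A gambler
$j$ is specified by a run, one of its $K$ messages $(p,r)$, an action $a$, a utility
$F\in\{U,V\}$, a sign $s\in\{\pm1\}$, and a guess $n\in\{1,\dots,T\}$ of the size of the
cell. There are $N=4T|\cA|^2(|\cP_\psi|+|\cP_0|)$ gamblers. The bet of $j$ against a
forecast $\pi$ is the vector
\[
g_j(\pi)=\frac{s}{4\sqrt n}\cdot
\mathbf 1[\text{the run sends $(p,r)$ on forecast $\pi$}]\cdot F(a,p,\cdot)
\ \in\ \mathbb R^{\cY}.
\]
His return in round $t$ is $x_{j,t}=\langle g_j(\pi_t),y_t-\pi_t\rangle$, so
$|x_{j,t}|\le1/(2\sqrt n)$. His wealth is $w_{j,t}=\prod_{u\le t}(1+x_{j,u})>0$. Let
$\Phi_t=\sum_jw_{j,t}$, so that $\Phi_0=N$.

\begin{algorithm}[H]
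\caption{Forecast at round $t$}\label{alg:forecast}
\begin{algorithmic}[1]
\State \textbf{Parameters}: $\eta=1/(|\cY|T)$ and $M=2|\cY|T^2$.
\State Let $G(\cdot)=\sum_jw_{j,t-1}\,g_j(\cdot)/\Phi_{t-1}$, and let $q_1$ be uniform on
$\cY$.
\State For $k=1,\dots,M$, let $q_{k+1}$ be the Euclidean projection of $q_k+\eta G(q_k)$
onto $\Delta(\cY)$.
\State \textbf{Output}: $\pi_t=q_k$ for a uniformly random $k\in\{1,\dots,M\}$.
\end{algorithmic}
\end{algorithm}

A round takes $M$ calls to $\psi$ and $\mathrm{poly}(N,|\cY|)$ arithmetic operations.

\begin{lemma}\label{lem:scratch}
For any states, Algorithm~\ref{alg:forecast} has $\E[B]\le4\ln N+5$.
\end{lemma}

\begin{proof}
Projection onto $\Delta(\cY)$ does not increase the distance to $y_t$, so
\[
\|q_{k+1}-y_t\|_2^2\le\|q_k-y_t\|_2^2-2\eta\langle G(q_k),y_t-q_k\rangle+\eta^2|\cY|.
\]
Summing over $k$ and using $\|q_1-y_t\|_2^2\le2$ gives
\[
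\E_t\langle G(\pi_t),y_t-\pi_t\rangle\le\frac1{\eta M}+\frac{\eta|\cY|}2=\frac1T .
\]
Since $\Phi_t=\Phi_{t-1}\big(1+\langle G(\pi_t),y_t-\pi_t\rangle\big)$, it follows that
$\E[\Phi_T]\le N(1+1/T)^T\le eN$.

Now take any cell $I$ of any run. Consider the gambler $j$ with that run and message,
with $n=|I|$, and with the $a,F,s$ that attain $\err(I)$. His returns vanish outside $I$.
As $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$,
\[
\ln\Phi_T\ge\ln w_{j,T}\ge\sum_{t\in I}(x_{j,t}-x_{j,t}^2)
\ge\frac{\err(I)}{4\sqrt{|I|}}-\frac14 .
\]
Thus $\err(I)\le(4\ln\Phi_T+1)\sqrt{|I|}$ for all cells at once, and \eqref{eq:cs} gives
$B\le4\ln\Phi_T+1$. Finally $\E[\ln\Phi_T]\le\ln N+1$ by Jensen's inequality.
\end{proof}

\section{Linear Contracts}\label{sec:linear}

Under a linear contract $p\in\cP=[0,1]$, the Agent keeps a fraction $p$ of the value
$f(a,y)\in[0,1]$ that he creates, and bears a cost $\kappa(a)\in[0,1]$. Thus
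\[
U(a,p,y)=pf(a,y)-\kappa(a),\qquad V(a,p,y)=(1-p)f(a,y).
\]
Here a tilt is just a change of contract, so Lemma~\ref{lem:tilt} can be used without
building an oracle. Fix $\tau\in(0,1]$. For $p\in\cP_0$, define $p'\in[0,1]$ by
$1-p'=\frac{1-\tau}{1+\tau}(1-p)$, and fix an action $b(p,\pi)$ maximizing
$(U+\tau V)(\cdot,p,\pi)$. Let $\psi(\pi)=q'$, where $q$ maximizes $V(b(p,\pi),p,\pi)$
over $p\in\cP_0$.

\begin{theorem}\label{thm:linear}
Under Assumptions~\ref{asp:swap} and~\ref{asp:secret}, for forecasts with bias $B$,
\[
\PR(\psi,\pi_{1:T},\cL,y_{1:T})\le
2\tau+\frac2\tau\Big(\eswap+3(B+C)\sqrt{|\cP_0||\cA|/T}\Big).
\]
\end{theorem}

\begin{proof}
We have $q'-\tau(1-q')=q+\tau(1-q)$, and hence
$(U-\tau V)(\cdot,q',\pi)=(U+\tau V)(\cdot,q,\pi)$. So $b(q,\pi)$ also maximizes
$U-\tau V$ under $q'$. Moreover, for every $p_0\in\cP_0$,
\[
V(b(q,\pi),q',\pi)=\tfrac{1-\tau}{1+\tau}\,V(b(q,\pi),q,\pi)
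\ge V(b(p_0,\pi),p_0,\pi)-2\tau .
\]
Apply Lemma~\ref{lem:tilt} with $-\tau$ to the deployed run and with $\tau$ to the run
for $p_0$, using these maximizers. Both runs have $K\le|\cP_0||\cA|$. Add the two
inequalities and divide by $\tau$.
\end{proof}

Suppose, as in Theorem~3 of \citet{crs}, that $\cP_0$ and $\cA$ are fixed and
$\eswap=O(\sqrt{|\cP_\psi|/T})$. Then Algorithm~\ref{alg:forecast} and $\tau=T^{-1/4}$
give policy regret $\widetilde O(T^{-1/4})$. The rate stated there, for a different
choice rule, is $\widetilde O(T^{-1/8})$, and it requires the costs of distinct actions
to be separated.

\section{Discussion and Conclusion}

As far as the Principal's payoff is concerned, an Agent with no regret and no secret
information lies between a slightly spiteful and a slightly altruistic player who both
believe her forecast. A stable policy oracle is one way to ensure that her policy, facing
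the first, does nearly as well as any benchmark facing the second.
Section~\ref{sec:linear} shows that this can sometimes be arranged more directly. It
would be interesting to characterize the games in which the loss from doing so vanishes
with $\tau$, and to find the best rate.

\appendix

\section{Table of Notation}

\begin{center}
\begin{tabular}{ll}
\toprule
\textbf{Symbol} & \textbf{Description}\\
\midrule
$U,\ V$ & Utilities of the Agent and of the Principal.\\
$\cP_0,\ \cP_\psi$ & Benchmark policies; policies available to the rule $\psi$.\\
$\pi_t,\ y_t$ & Forecast and state in round $t$.\\
$p_t,\ r_t,\ a_t$ & Policy, recommendation and action in round $t$ of a run.\\
$K,\ I$ & Number of possible messages in a run; a cell of the run.\\
$W,\ b_t$ & Tilted utility $U+\tau V$; its maximizer under $(p_t,\pi_t)$.\\
$B$ & Bias of the forecasts (Definition~\ref{def:bias}).\\
$\eswap,\ C$ & Parameters of Assumptions~\ref{asp:swap} and~\ref{asp:secret}.\\
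\bottomrule
\end{tabular}
\end{center}

\section{Proofs from Section~\ref{sec:forecasts}}\label{app:nrrx}

\begin{proof}[Proof of Lemma~\ref{lem:nrrx}]
Fix a run, and let $E_1,\dots,E_K\in\cE$ indicate its messages, so that $\sum_kE_k=1$.
Let $X_t$ be the $K\times|\cY|$ array with rows $E_k(\pi_t)(\pi_t-y_t)$, and let
$\|\cdot\|_1$ be the entrywise norm. Then $\|X_t\|_1\le2$. Since utilities lie in
$[-1,1]$,
\[
\sum_I\err(I)\le\Big\|\sum_tX_t\Big\|_1\le2T .
\]
If $K>T$ this is already at most $2\sqrt{KT}$, so suppose $K\le T$. Put
$\Lambda=\ell+\ln|\cP_0|$. When the conclusion of Theorem~\ref{thm:nrrx} holds,
Cauchy--Schwarz gives
\[
\Big\|\sum_t\E_tX_t\Big\|_1=O\big(|\cY|(K\ell+\sqrt{\ell KT})\big)
=O\big(|\cY|\Lambda\sqrt{KT}\big).
\]
The remainder $\|\sum_t(X_t-\E_tX_t)\|_1$ is the maximum, over $2^{K|\cY|}$ sign
patterns, of a martingale with increments in $[-4,4]$. By Azuma's inequality, each of
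these exceeds $\lambda$ with probability at most $e^{-\lambda^2/(32T)}$. So, except with
probability $e^{-\Lambda}\le1/(2|\cP_0|T)$, the remainder is at most
$\sqrt{32T(K|\cY|+\Lambda)}=O(|\cY|\Lambda\sqrt{KT})$.

A union bound over the $1+|\cP_0|$ runs shows that $B=O(|\cY|\Lambda)$ with probability
at least $1-2/T$. Since $B\le2\sqrt T$ always, $\E[B]=O(|\cY|\Lambda)$.
\end{proof}

\end{document}
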